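\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\def\zz{\mathbb{Z}}
\def\rr{\mathbb{R}}
\def\nn{\mathbb{N}}
\def\cn{\mathbb{C}}
\def\eps{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dn}[1]{\|#1\|_{1\to\infty}}

\title{Sharp dispersion for coupled discrete Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider finitely many discrete Schr\"odinger equations on half-lines, with unrelated periodic coefficients, joined by an arbitrary self-adjoint coupling and perturbed by terms with finite first moment. We prove that the continuous part of the evolution decays from $l^1$ to $l^\infty$ exactly like $|t|^{-1/3}$, with no assumption on resonances or eigenvalues. No weaker moment condition suffices. For periodic matrices with more diagonals and nondegenerate band functions we find the best exponent that is valid for all localized perturbations.
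\end{abstract}

\maketitle

\section{Introduction}

Solutions of $iu_t+u_{xx}=0$ on the line with integrable data are $O(|t|^{-1/2})$. On the lattice the dispersion relation of the operator $(\Delta_du)(n)=u(n+1)-2u(n)+u(n-1)$ has inflection points, and the corresponding estimate is
\begin{equation}\label{free}
\dn{e^{it\Delta_d}}\le C\jp{t}^{-1/3},
\end{equation}
see \cite{SK}. Here $\jp{t}=1+|t|$, and $\dn{\cdot}$ is the norm from $l^1$ to $l^\infty$.

Estimate \eqref{free} has been extended to several classes of operators, after projection on the continuous spectrum. Decaying potentials were treated in \cite{PS}. The first moment condition was reached by Egorova, Kopylova and Teschl \cite{EKT} and, for Jacobi matrices, by Egorova, Holzleitner and Teschl \cite{EHT}. For matrix potentials with finite first moment the estimate is proved in \cite{BFGN} under a genericity assumption. Damanik, Fillman and Young \cite{DFY} obtained it for all periodic operators on $\zz$, improving on \cite{MZ}. Periodic operators on the half-line are studied in \cite{SKW}, and a class of limit-periodic operators in \cite{BDFY}.

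In these works there is a single medium at infinity. Ignat and Stan \cite{IS} coupled two different media, $b_1^{-2}\Delta_d$ on the negative and $b_2^{-2}\Delta_d$ on the positive integers, by a Kirchhoff condition. Their system is $iU_t+A_bU=0$ in $l^2(\zz\setminus\{0\})$, where
\begin{equation}\label{Ab}
(u,A_bu)=-\sum_{n\le-1}\frac{|u(n)-u(n-1)|^2}{b_1^2}-\frac{|u(1)-u(-1)|^2}{b_1^2+b_2^2}-\sum_{n\ge1}\frac{|u(n+1)-u(n)|^2}{b_2^2}.
\end{equation}
Their main theorem is that $e^{itA_b}$ satisfies \eqref{free}. They left two problems open. The first is to couple more than two equations, with a view to trees. The second is to describe the decay for a symmetric matrix with finitely many diagonals. Continuous counterparts are known for metric trees \cite{BI} and steplike potentials \cite{DS}.

We solve the first problem, and the second for a large class of matrices. Let $\mathcal K$ be a finite set, $M\ge1$, and $\mathcal G=\mathcal K\cup(\{1,\dots,M\}\times\nn)$, where $\nn=\{1,2,\dots\}$. Put $|x|=0$ on $\mathcal K$ and $|(s,n)|=n$. On the $s$-th half-line take a Jacobi matrix
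$$(J_su)(n)=a_s(n-1)u(n-1)+v_s(n)u(n)+a_s(n)u(n+1),\qquad u(0)=0,$$
with periodic coefficients $a_s>0$, $v_s\in\rr$. We write $P_c$ for the projection on the continuous subspace of $A$.

\begin{theorem}\label{main}
Let $A=(0\oplus J_1\oplus\dots\oplus J_M)+V$ in $l^2(\mathcal G)$, where $V$ is a Hermitian matrix with
\begin{equation}\label{momG}
\sum_{x,y\in\mathcal G}(1+|x|)\,\jp{|x|-|y|}^3\,|V(x,y)|<\infty .
\end{equation}
Then $A$ has no singular continuous spectrum and finitely many eigenvalues, counted with multiplicity. There are $c,C>0$ such that
\begin{equation}\label{decay}
c\jp{t}^{-1/3}\le\dn{e^{itA}P_c}\le C\jp{t}^{-1/3},\qquad t\in\rr .
\end{equation}
\end{theorem}

The matrix $V$ contains the coupling, which is arbitrary. For interactions of finite range, \eqref{momG} is the first moment condition. The spectra of the $J_s$ may overlap in any way, and threshold resonances and embedded eigenvalues are allowed. The theorem contains the $|t|^{-1/3}$ estimates of \cite{IS,EKT,EHT,DFY,SKW}, and removes the genericity assumption of \cite{BFGN}. The theorem of Keel and Tao \cite{KT} now gives Strichartz estimates.

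\begin{cor}
In the setting of Theorem \ref{main}, $\|e^{itA}P_c\varphi\|_{L^q(\rr,l^r)}\le C\|\varphi\|_{l^2}$ whenever $2\le q,r\le\infty$ and $\frac1q\le\frac13(\frac12-\frac1r)$.
\end{cor}

The first moment cannot be replaced by any weaker weight, even for \eqref{Ab}.

\begin{theorem}\label{moment}
Let $b_1\ne b_2$ and let $\omega:\nn\to[0,\infty)$ satisfy $\liminf\omega(n)/n=0$. There is a real potential $q\in l^1$ with $\sum\omega(|n|)|q(n)|<\infty$ such that $A_b+q$ has no eigenvalues and
$$\limsup_{t\to\infty}\,t^{1/3}\dn{e^{it(A_b+q)}}=\infty .$$
\end{theorem}

We turn to the second problem. After grouping the sites in blocks, a periodic Hermitian matrix with finitely many diagonals acts in $l^2(\zz;\cn^N)$ as a finite sum
$$(A_0u)(n)=\sum_jh_ju(n-j),\qquad h_{-j}=h_j^* .$$
By Rellich's theorem \cite[Ch.~II, \S6]{Kato}, the symbol $h(k)=\sum h_je^{-ijk}$ has eigenvalues $E_1(k),\dots,E_N(k)$ and orthonormal eigenvectors $\phi_1(k),\dots,\phi_N(k)$ that are real analytic on $\rr$. We assume that
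\begin{equation}\label{morse}
E_j'(k)=0\ \Longrightarrow\ E_j''(k)\ne0 .
\end{equation}
If $E_j(k_0)=\lambda_0$ and $E_j'(k_0)\ne0$, let $k(\lambda)$ be the local inverse of $E_j$. We call $p(\lambda)=|k'(\lambda)|$ a \emph{slowness} at $\lambda_0$. The \emph{order} of $A_0$ is the least integer $d\ge3$ with the following property. For every $\lambda_0$, every two slownesses $p_1,p_2$ at $\lambda_0$ and every $\theta\in[0,1]$, one of the first $d-1$ derivatives of $\theta p_1+(1-\theta)p_2$ is nonzero at $\lambda_0$. Such an integer always exists (Lemma \ref{finite}).

\begin{theorem}\label{banded}
Let $A_0$ satisfy \eqref{morse} and have order $d$. Let $A=A_0+V$, where $V$ is Hermitian and
\begin{equation}\label{mom}
\sum_{n,m}\jp{n}\jp{n-m}^3|V(n,m)|<\infty .
\end{equation}
Then $A$ has no singular continuous spectrum and finitely many eigenvalues, counted with multiplicity, and
\begin{equation}\label{decayd}
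c\jp{t}^{-1/3}\le\dn{e^{itA}P_c}\le C\jp{t}^{-1/d},\qquad t\in\rr .
\end{equation}
For some finitely supported $V$ of rank one, $\limsup_{|t|\to\infty}|t|^{1/d}\dn{e^{itA}P_c}>0$.
\end{theorem}

The order can be arbitrarily large while $e^{itA_0}$ satisfies \eqref{free}. Thus a local defect can slow down the decay, and Theorem \ref{main} does not extend to matrices with arbitrarily many diagonals.

As in \cite{IS}, we combine a limiting absorption principle with van der Corput's lemma. Two points are different. We keep the energy as the variable of integration, so that the convexity of the density of states, used in \cite{DFY} for one medium, passes to phases that involve two media. We also show that the first moment makes the scattering amplitudes behave as symbols at the thresholds. This replaces the Wiener algebra arguments of \cite{EKT,EHT}.

In Section \ref{models} we deduce Theorem \ref{main} from Theorem \ref{banded} and give examples. Section \ref{osc} contains the estimates for oscillatory integrals. The upper bound in Theorem \ref{banded} is proved in Section \ref{proof}. The lower bounds and Theorem \ref{moment} are proved in Section \ref{sharp}. We end with some open problems.

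\section{Some discrete models}\label{models}

We first compute the order in the tridiagonal case.

\begin{lemma}\label{jacobi}
A finite direct sum of periodic Jacobi matrices on $\zz$ satisfies \eqref{morse} and has order $3$.
\end{lemma}

\begin{proof}
Group the sites in blocks whose length is a common period. Every eigenvalue $E(k)$ of the symbol satisfies $\Delta(E(k))=2\cos k$, where $\Delta$ is the discriminant of one of the summands \cite[Ch.~7]{Teschl}. If $E'(k)=0$, one differentiation gives $\sin k=0$ and a second gives $\Delta'(E)E''=-2\cos k\ne0$. This proves \eqref{morse}.

If $E'(k)\ne0$, then $E(k)$ is interior to the spectrum of that summand, and the slowness is $p=|\Delta'|/\sqrt{4-\Delta^2}$, extended by continuity across closed gaps. It is known that $p''>0$ in the interior of the spectrum. See \cite[Lemma 2.1]{DFY}, or \cite[Theorem 2.1]{BDFY}, where the stronger inequality $(p^{-2})''<0$ is proved for all periodic Jacobi matrices; the convexity goes back to \cite{BDT}. So every convex combination of slownesses has a positive second derivative.
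\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend each $J_s$ periodically to $\zz$ and let $A_0$ be the direct sum of the extensions. Embed $\mathcal G$ in $\{1,\dots,M\}\times\zz$ by placing $\mathcal K$ at nonpositive sites of the first line. Let $A^c$ be the compression of $A_0$ to the complement of $\mathcal G$. Then $A\oplus A^c-A_0$ differs from $V$ in finitely many entries, so it satisfies \eqref{mom} after grouping. Theorem \ref{banded} and Lemma \ref{jacobi} apply to $A\oplus A^c$, and give the spectral assertions and the upper bound for $A$. The proof of the lower bound in Section \ref{lower} uses only entries with large positive indices. These lie in $\mathcal G$.
\end{proof}

Theorem \ref{main} applies to any weighted finite graph, in particular a tree, with finitely many half-lines attached, each with its own constant coefficient. It applies to $\Delta_d$ with a piecewise constant coefficient having finitely many steps, and to an interface between two periodic media. It also applies to potentials with finite first moment on a cylinder $\zz\times F$, with $F$ a finite graph: one diagonalizes the Laplacian of $F$. In all these cases eigenvalues may occur, so $P_c$ is needed.

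Here is an example of large order, with $N=1$. Fix $D\ge3$ and $0<k_1<k_2<\pi$. Take a smooth, even, $2\pi$-periodic real function $g$ whose local inverses at $k_1$ and $k_2$ are
$$\lambda\mapsto k_1+\lambda+\lambda^2,\qquad\lambda\mapsto k_2+\lambda-\lambda^2 .$$
Then $g''\ne0$ at $k_1,k_2$, and we may take $g''\neq0$ at $0,\pi$. By a small perturbation away from these points we arrange that the plane curves $(g',g'')$ and $(g'',g''')$ avoid the origin. This property is open in $C^3$. By approximation and Hermite interpolation it is shared by a real even trigonometric polynomial $h$ with the same Taylor polynomials of degree $D$ as $g$ at $k_1$ and $k_2$. The real symmetric matrix $A_0$ with symbol $h$ satisfies \eqref{morse}, and it satisfies \eqref{free} by van der Corput's lemma. But two of its slownesses obey $p_1+p_2=2+O(\lambda^D)$, so $d>D$.

\section{Oscillatory integrals}\label{osc}

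We write $a\lesssim b$ if $a\le Cb$, and $a\sim b$ if $a\lesssim b\lesssim a$. We start from the classical estimate \cite[Ch.~VIII, \S1]{Stein}.

\begin{lemma}[van der Corput]\label{vdc}
If $j\ge2$ and the smooth real function $\Phi$ satisfies $|\Phi^{(j)}|\ge\tau>0$ on a compact interval $I$, then
$$\Big|\int_Ie^{i\Phi}a\Big|\le C_j\tau^{-1/j}\big(\|a\|_{L^\infty(I)}+\|a'\|_{L^1(I)}\big).$$
\end{lemma}

Let $\delta\le1$. We call $a\in C^1(0,\delta]$ a \emph{symbol} if $|a(\mu)|+\mu|a'(\mu)|\le1$. We split $(0,\delta]$ into the dyadic intervals $I_\rho=[\rho,2\rho]$, $\rho=2^{-l}\delta$, $l\geq1$. On each of them the last factor in Lemma \ref{vdc} is at most $2$, and the integral is also bounded by $\rho$.

\begin{lemma}\label{symbol}
If $j\ge2$, $|\Phi^{(j)}|\ge\tau>0$ on $(0,\delta]$ and $a$ is a symbol, then
$$\Big|\int_0^\delta e^{i\Phi}a\Big|\le C_j\tau^{-1/\max(j,3)} .$$
\end{lemma}

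\begin{proof}
For $j=2$ the integral over $I_\rho$ is $\lesssim\min(\rho,\tau^{-1/2})\le\rho^{1/3}\tau^{-1/3}$, and we sum over $\rho$. Let $j\ge3$. There is $\mu_*\in[0,\delta]$ such that $|\Phi^{(j-1)}(\mu)|\ge\tau|\mu-\mu_*|$. At most three intervals $I_\rho$ are at distance less than $\rho/2$ from $\mu_*$. On these we use Lemma \ref{vdc} with $j$ derivatives. On the others we use it with $j-1$ derivatives, and
$\sum_\rho\min(\rho,(\tau\rho)^{-1/(j-1)})\lesssim\tau^{-1/j}$.
\end{proof}

We call a real function $\kappa(\mu)$ \emph{fast} if it is analytic at $0$. We call it \emph{slow} if $\kappa(\mu)=\psi(\sqrt\mu)$ with $\psi$ analytic at $0$ and $\psi'(0)>0$.

\begin{lemma}\label{phase}
Let $d\ge3$ and let each of $\kappa_1,\kappa_2$ be fast or slow. Assume that every convex combination of the fast ones among them has a nonzero derivative at $0$ of some order between $2$ and $d$. Put $\Phi(\mu)=t\mu+x\kappa_1(\mu)+y\kappa_2(\mu)$. If $\delta$ is small, then uniformly in $|t|\ge1$, $x,y\ge0$ and the symbol $a$,
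\begin{equation}\label{osc1}
\Big|\int_0^\delta e^{i\Phi}a\,d\mu\Big|\lesssim|t|^{-1/d}.
\end{equation}
If both functions are slow, then
\begin{equation}\label{osc2}
\Big|\int_0^\delta e^{i\Phi}a\,\frac{d\mu}{\sqrt\mu}\Big|\lesssim|t|^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\sqrt\mu\,a$ is a bounded multiple of a symbol, \eqref{osc2} implies \eqref{osc1}. Put $\Psi(s)=\Phi(s^2)$. The integral in \eqref{osc2} equals $2\int_0^{\sqrt\delta}e^{i\Psi(s)}a(s^2)\,ds$, and the functions $\kappa_i(s^2)$ are smooth. So there is $\eps>0$ such that $|\Psi''|\ge|t|$ when $x+y\le\eps|t|$. In this range Lemma \ref{symbol} gives \eqref{osc2} for all types of $\kappa_1,\kappa_2$. Assume from now on that $x+y>\eps|t|$.

\textbf{Case 1: both functions are slow.} For small $\delta$ we have $\Psi'\gtrsim x+y$ and $|\Psi''|\lesssim x+y$. An integration by parts bounds each dyadic piece by $C\min(\rho,|t|^{-1})$. The sum is $O(|t|^{-1/3})$.

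\textbf{Case 2: both functions are fast.} By compactness in $x/(x+y)$, there is $j\in[2,d]$, depending on $x,y$, with $|\Phi^{(j)}(0)|\gtrsim x+y$. For small $\delta$ this holds on $[0,\delta]$, and Lemma \ref{symbol} applies.

\textbf{Case 3: $\kappa_1$ is fast and $\kappa_2$ is slow.} Write $\Phi''=F+G$ with $F=x\kappa_1''$, $G=y\kappa_2''$. Let $j\in[2,d]$ be the least order with $\kappa_1^{(j)}(0)\ne0$. As $\mu\to0$,
$$|F|\sim x\mu^{j-2},\quad|G|\sim y\mu^{-3/2},\quad\mu F'=(j-2+o(1))F,\quad\mu G'=(-\tfrac32+o(1))G .$$
In particular $|F|+|G|\gtrsim|t|\mu^{j-2}$. The intervals $I_\rho$ on which $|F+G|\ge\frac13(|F|+|G|)$ contribute
$$\lesssim\sum_\rho\min\big(\rho,(|t|\rho^{j-2})^{-1/2}\big)\lesssim|t|^{-1/\max(j,3)} .$$
On any other interval $F$ and $G$ have opposite signs and $|F|\sim|G|$. This forces $x\rho^{j-1/2}\sim y$, so the number of such intervals is bounded. On them the leading terms of $\mu F'$ and $\mu G'$ do not cancel, and $|\Phi'''|\gtrsim|t|\rho^{j-3}$. Each contributes $\lesssim\min(\rho,(|t|\rho^{j-3})^{-1/3})\le|t|^{-1/\max(j,3)}$.
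\end{proof}

\section{Proof of the dispersive estimate}\label{proof}

We work near a fixed $\lambda_0\in\rr$. As in \cite{JK}, we put
$$\lambda=\lambda_0+\zeta^2,\qquad Q=\{|\zeta|\le\delta,\ \Re\zeta\ge0,\ \Im\zeta\ge0\}.$$
The number $\delta<1$ will be decreased finitely many times, and holomorphic means holomorphic near $\{|\zeta|\le\delta\}$. The interior of $Q$ corresponds to $\Im\lambda>0$. Its two straight sides, which we call the \emph{segments}, correspond to $\lambda>\lambda_0$ and $\lambda<\lambda_0$. A prime on a function of $\zeta$ denotes $\partial_\zeta$.

We set $\sigma(n)=+$ for $n\ge0$ and $\sigma(n)=-$ for $n<0$. We write $(f,g)=\sum f(n)^*g(n)$ and use the spaces $X$ and $X^*$ with norms $\sum\jp{n}|f(n)|$ and $\sup|f(n)|/\jp{n}$.

\subsection{The resolvent}
Fix an interval of length $2\pi$ at whose ends no $E_j$ equals $\lambda_0$. A \emph{mode} is a pair $(j,k_0)$ with $k_0$ in this interval and $E_j(k_0)=\lambda_0$. There are finitely many modes. Their Bloch waves $e^{ink_0}\phi_j(k_0)$ are orthonormal with respect to the mean value over either half-line.

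A \emph{branch} $\alpha$ is a root $k_\alpha(\zeta)$ of $E_j(k)=\lambda$ near a mode. If $E_j'(k_0)\ne0$, there is one root, holomorphic in $\lambda$, and we call it \emph{fast}. Otherwise the mode is \emph{critical}. By \eqref{morse} it has two holomorphic \emph{slow} roots $k_+(\zeta)$ and $k_-(\zeta)=k_+(-\zeta)$, with $k_+'(0)\ne0$. No root is real inside $Q$. Let $\sigma_\alpha$ be the sign of $\Im k_\alpha$ there; we label the slow roots by their signs.

Fast branches are real on both segments. A slow pair is real on one segment, and satisfies $|\Im k_\pm|\gtrsim|\zeta|$ on the other. For a real branch, $\kappa_\alpha=\sigma_\alpha k_\alpha$ increases with $\lambda$ and $d\kappa_\alpha/d\lambda$ is a slowness. On the segment $\lambda=\lambda_0\pm\mu$ the function $\pm\kappa_\alpha$ is fast or slow in the sense of Section \ref{osc}. We add an index $0$, which is not counted as fast, and put $\kappa_0=0$.

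\begin{lemma}\label{finite}
The order of $A_0$ is finite.
\end{lemma}

\begin{proof}
A slowness has the form $\pm(dz/d\lambda)/(iz)$, where $z=e^{ik(\lambda)}$ is an algebraic function. By the Puiseux expansion, its analytic continuations tend to $0$ as $\lambda\to\infty$. So the positive function $\theta p_1+(1-\theta)p_2$ is never constant. Compactness in $\theta$ now bounds the number of derivatives needed near $\lambda_0$ for two fast branches. For two slow branches the first derivatives have the same sign. For a fast and a slow branch two derivatives suffice, by Case 3 of Lemma \ref{phase}. Finally, the spectrum is compact.
\end{proof}

For a branch of the band $E_j$ put $\phi_\alpha=\phi_j(k_\alpha)$, $\phi_\alpha^\sharp=\phi_j(\overline{k_\alpha})^*$ and
$$e_\alpha(n)=e^{ink_\alpha}\phi_\alpha,\qquad e^\sharp_\alpha(m)=e^{-imk_\alpha}\phi^\sharp_\alpha,\qquad c_\alpha=\frac{i\sigma_\alpha}{E_j'(k_\alpha)} .$$
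The kernel of $R_0=(A_0-\lambda)^{-1}$ is $\frac1{2\pi}\int e^{i(n-m)k}(h(k)-\lambda)^{-1}dk$. We move the contour to $\Im k=\sigma(n-m)\eta$, with $\eta>0$ small, and obtain
\begin{equation}\label{R0}
R_0(n,m)=r(n-m)+\sum_{\sigma_\alpha=\sigma(n-m)}c_\alpha e_\alpha(n)e_\alpha^\sharp(m).
\end{equation}
Here $r(n)$ is holomorphic and $O(e^{-\eta|n|})$. For a fast branch $c_\alpha$ is holomorphic and nonzero. For a slow pair $c_\pm=ik_+'(\pm\zeta)/(2\zeta)$, so both have a simple pole with the same residue $\gamma\ne0$.

An \emph{outgoing wave} and a \emph{dual wave} are sequences of the form
$$w(n)=w_0(n)+\sum_{\sigma_\alpha=\sigma(n)}a_\alpha e_\alpha(n),\qquad\tilde w(m)=\tilde w_0(m)+\sum_{\sigma_\alpha=-\sigma(m)}\tilde a_\alpha e^\sharp_\alpha(m),$$
where $a_\alpha,\tilde a_\alpha,w_0,\tilde w_0$ are holomorphic and $w_0,\tilde w_0$ decay exponentially, uniformly in $\zeta$. On $Q$ such waves are bounded and have derivatives bounded in $X^*$.

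A kernel defined on a segment is \emph{admissible} if each of its entries is a sum of a bounded number of terms
$$e^{i(x\kappa_\alpha+y\kappa_\beta)}a(\zeta),\qquad x,y\ge0,\qquad|a|+|\zeta a'|\le\begin{cases}C&\text{if $\alpha$ or $\beta$ is fast},\\C|\zeta|^{-1}&\text{otherwise}.\end{cases}$$
Here $\alpha,\beta$ are real branches or $0$, and $C$ does not depend on the entry. Our aim is to show that the perturbed resolvent is admissible. We first remove the pole of $R_0$.

\begin{lemma}\label{model}
There is a finitely supported Hermitian $V_*$ such that the entries of $R_*=(A_0+V_*-\lambda)^{-1}$ are holomorphic in $\zeta$, and the following properties hold.

\emph{(a)} On $Q$, $|R_*(n,m)|\lesssim\min(\jp{n},\jp{m},|\zeta|^{-1})$ and $|R_*'(n,m)|\lesssim\jp{n}\jp{m}$.

\emph{(b)} At $\zeta=0$, for $f\in X$ and $|n|\to\infty$,
$$R_*f(n)=\sum_{\sigma_\alpha=\sigma(n)}a_\alpha(f)e_\alpha(n)+o(1),\qquad R_*^*f(n)=\sum_{\sigma_\alpha=-\sigma(n)}\tilde a_\alpha(f)e_\alpha(n)+o(1).$$

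\emph{(c)} On each segment $R_*$ is admissible, and
$$R_*(n,m)=\sum_\alpha e^{i|n|\kappa_\alpha}B_\alpha(n,m)=\sum_\alpha\tilde B_\alpha(n,m)e^{i|m|\kappa_\alpha},$$
with sums over $0$ and the real branches. If $\alpha$ is not fast, then
\begin{equation}\label{rows}
|B_\alpha(n,m)|\lesssim\min(\jp{m},|\zeta|^{-1}),\qquad|\zeta B_\alpha'(n,m)|\lesssim\jp{m},
\end{equation}
and $\tilde B_\alpha$ satisfies the same bounds with $\jp{n}$. If $\alpha$ is fast, then
$$B_\alpha(n,m)=1_{\sigma(n)=\sigma_\alpha}\phi_\alpha\psi_\alpha^\sharp(m),\qquad\tilde B_\alpha(n,m)=1_{\sigma(m)=-\sigma_\alpha}\psi_\alpha(n)\phi_\alpha^\sharp .$$
The sequences $\psi_\alpha,\psi^\sharp_\alpha$ are bounded in $l^\infty$ and their derivatives are bounded in $X^*$, up to $\zeta=0$. At $\zeta=0$ we have $a_\alpha(f)=\sum\psi^\sharp_\alpha(m)f(m)$ and $\tilde a_\alpha(f)=(\psi_\alpha,f)$.
\end{lemma}

\begin{proof}
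\emph{Step 1. A formula for $R_*$.} For each critical mode form the outgoing wave $e_{\sigma(n)}(n)$ and the dual wave $e^\sharp_{-\sigma(m)}(m)$ from its two branches. Let $\Theta$ have the former as columns and $\Theta^\sharp$ the latter as rows, and let $\Gamma$ be the diagonal matrix of the residues $\gamma$. At $\zeta=0$ the columns of $\Theta$ are linearly independent, $\Theta^\sharp=\Theta^*$, and $R_0$ has residue $\Theta\Gamma\Theta^*$. Choose a finitely supported $U$ with $\Theta(0)^*U=I$ and put $V_*=UU^*$. If there is no critical mode, put $V_*=0$.

By \eqref{R0}, the columns of $R_0U-\zeta^{-1}\Theta\Gamma$ are outgoing waves and the rows of $U^*R_0-\zeta^{-1}\Gamma\Theta^\sharp$ are dual waves. Also $(I+U^*R_0U)^{-1}=\zeta\Gamma^{-1}+O(\zeta^2)$ is holomorphic. The identity $R_*=R_0-R_0U(I+U^*R_0U)^{-1}U^*R_0$ therefore gives
\begin{equation}\label{Rstar}
R_*(n,m)=R_0(n,m)-\zeta^{-1}\Theta(n)\Gamma\Theta^\sharp(m)+\sum_iw_i(n)\tilde w_i(m),
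\end{equation}
with finitely many outgoing waves $w_i$ and dual waves $\tilde w_i$.

\emph{Step 2. Proof of (a) and (b).} With $\sigma=\sigma(n-m)$, a critical mode contributes to the first two terms of \eqref{Rstar} the quantity
$$K(n,m)=c_\sigma e_\sigma(n)e^\sharp_\sigma(m)-\gamma\zeta^{-1}e_{\sigma(n)}(n)e^\sharp_{-\sigma(m)}(m).$$
Let $l=\min(|n|,|m|)$ if $\sigma(n)=\sigma(m)$, and $l=0$ otherwise. For each choice of signs one has $nk_{\sigma(n)}-mk_{-\sigma(m)}=(n-m)k_\sigma+l(k_+-k_-)$. Hence
\begin{equation}\label{K}
K(n,m)=e^{i(n-m)k_\sigma}(M_1+M_2s_l),\qquad s_l=\frac{1-e^{il(k_+-k_-)}}{\zeta},
\end{equation}
where $M_1,M_2$ are holomorphic and depend only on the signs. On $Q$ we have $\Im(k_+-k_-)\ge0$, and $(k_+-k_-)/\zeta$ is holomorphic. From \eqref{K} and $s_l=-i\zeta^{-1}(k_+-k_-)\int_0^le^{is(k_+-k_-)}ds$ we get
\begin{equation}\label{sl}
|s_l|\lesssim\min(l,|\zeta|^{-1}),\qquad|s_l'|\lesssim\min(l^2,l|\zeta|^{-1}).
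\end{equation}
Thus $K$ satisfies (a). The other terms of \eqref{Rstar} are bounded, with derivatives $O(\jp{n}+\jp{m})$.

If $|n|>|m|$, then $\sigma=\sigma(n)$, and $K(n,m)$ is $e_\sigma(n)$ times a row that depends only on $m$ and $\sigma$. At $\zeta=0$ this row is $O(\jp{m})$. So the first formula in (b) holds for finitely supported $f$, and for $f\in X$ by dominated convergence. The second is obtained by exchanging $n$ and $m$.

\emph{Step 3. Proof of (c).} For a nonreal branch and an integer $n$ of sign $\sigma_\alpha$,
\begin{equation}\label{closed}
|\zeta(e^{ink_\alpha})'|\lesssim|n\zeta|e^{-c|n\zeta|}\lesssim1 .
\end{equation}
Such exponentials can be put in the amplitude. Admissibility is then read off from \eqref{R0} and \eqref{Rstar}, since only slow branches carry the factor $\zeta^{-1}$.

For the first decomposition we go through the terms of \eqref{Rstar}. The term $r$ is put in $B_0$. In a fast term of \eqref{R0} we replace the condition $\sigma_\alpha=\sigma(n-m)$ by $\sigma_\alpha=\sigma(n)$. The error is supported in $|m|\ge|n|$, so it satisfies \eqref{rows} and is put in $B_0$. In $w_i(n)\tilde w_i(m)$ the part of $w_i$ on a real branch $\alpha$ goes to $B_\alpha$, and the rest goes to $B_0$ by \eqref{closed}. For fast $\alpha$ this gives $\psi^\sharp_\alpha=c_\alpha e^\sharp_\alpha+\sum_ia_{i,\alpha}\tilde w_i$, which has the stated properties.

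It remains to treat $K$. If $|m|\ge|n|$ or $k_\sigma$ is not real, $K$ satisfies \eqref{rows} by \eqref{sl} and \eqref{closed}, and we put it in $B_0$. Otherwise $e^{ink_\sigma}=e^{i|n|\kappa_\sigma}$, and the remaining factor $e^{-imk_\sigma}(M_1+M_2s_l)$ satisfies \eqref{rows} by \eqref{sl}. The second decomposition follows by exchanging $n$ and $m$.
\end{proof}

\subsection{Limiting absorption principle}
We begin by removing a possible eigenvalue at $\lambda_0$.

\begin{lemma}\label{eigen}
The solutions of $Au=\lambda_0u$ that tend to $0$ at $\pm\infty$ form a finite dimensional space $\mathcal E$, and they are $O(\jp{n}^{-3})$.
\end{lemma}

\begin{proof}
Let $f=-Vu\in X$ and $S_\pm(n)=\frac1{2\pi}\int_{\Im k=\pm\eta}e^{ink}(h(k)-\lambda_0)^{-1}dk$, the integral being over one period. These are fundamental solutions of $A_0-\lambda_0$, and they decay exponentially as $\pm n\to\infty$. They are $O(\jp{n})$, because by \eqref{morse} the real poles have order at most two. The sequence $u-S_\pm*f$ solves the homogeneous equation and grows at most linearly. Its Fourier transform has finite support, so it is an exponential polynomial with real frequencies. It tends to $0$ as $\pm n\to\infty$, and hence $u=S_\pm*f$.

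Let $\omega(n)=\min(\jp{n},L)^3$, so that $\omega(n)\le\jp{n-m}^3\omega(m)$. For $\pm n\ge0$ we have $\omega(n)|S_\pm(n-m)|\le C\jp{m}\omega(m)$, with $C$ independent of $L$. Therefore
$$\|\omega u\|_\infty\le C\sum_{m'}\Big(\sum_m\jp{m}\jp{m-m'}^3|V(m,m')|\Big)\omega(m')|u(m')| .$$
By \eqref{mom} there is $n_0$ such that the terms with $|m'|>n_0$ can be absorbed on the left. Letting $L\to\infty$ gives $|u(n)|\le C\jp{n}^{-3}\max_{|m|\le n_0}|u(m)|$, which proves both assertions.
\end{proof}

Let $P$ be the orthogonal projection on $\mathcal E=\ker(A-\lambda_0)$, and put
$$\hat A=A+P,\qquad R=(\hat A-\lambda)^{-1},\qquad W=V+P-V_* .$$
Suppose that $\hat Au=\lambda_0u$ and $u\to0$ at $\pm\infty$. Pairing with $\mathcal E$ gives $Pu=0$. Then $u\in\mathcal E$, so $u=0$. By Lemma \ref{eigen}, $\sum\jp{n}|W(n,m)|<\infty$. Thus $W$ is compact from $l^\infty$ to $X$ and bounded from $X^*$ to $l^1$.

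Let $\mathcal N$ be the kernel of $I+R_*(0)W$ in $l^\infty$. Its elements solve $\hat Au=\lambda_0u$.

\begin{lemma}\label{resonance}
If $u\in\mathcal N$ and $f=-Wu$, then $u=R_*(0)f=R_*(0)^*f$, and $a_\alpha(f)=\tilde a_\alpha(f)=0$ for all fast $\alpha$. The operators $I+R_*(0)W$ and $I+R_*(0)^*W$ on $l^\infty$ both have the range
$$\{g\in l^\infty:(Wu,g)=0\ \text{for all }u\in\mathcal N\}.$$
\end{lemma}

\begin{proof}
The Hermitian form $\Im(g,R_*(0)g)$ on $X$ is a limit of nonnegative forms. It vanishes at $f$, because $(f,R_*(0)f)=-(Wu,u)$ is real. By the Cauchy--Schwarz inequality, $R_*(0)f=R_*(0)^*f$. Now compare the two expansions in Lemma \ref{model}(b). At each end a fast mode occurs in only one of them, so its coefficient vanishes.

The same argument shows that $I+R_*(0)^*W$ also has kernel $\mathcal N$. Both operators are Fredholm of index zero. By the first assertion, the functionals $(Wu,\cdot)$ with $u\in\mathcal N$ annihilate their ranges. They form a space of dimension $\dim\mathcal N$, since $W$ is injective on $\mathcal N$.
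\end{proof}

The next proof is a compactness argument in the spirit of Agmon \cite{Agmon}, carried one order further in $\zeta$.

\begin{lemma}\label{bound}
If $\delta$ is small, then $\dn{R}\lesssim|\zeta|^{-1}$ inside $Q$.
\end{lemma}

\begin{proof}
Otherwise there are $\zeta_j\to0$ and $u_j=R(\zeta_j)g_j$ with $\|u_j\|_\infty=1$ and $\|g_j\|_1=o(|\zeta_j|)$. With $f_j=-Wu_j$ we have
\begin{equation}\label{uj}
u_j=R_*(\zeta_j)f_j+R_*(\zeta_j)g_j,
\end{equation}
and the last term tends to $0$ in $l^\infty$. Along a subsequence $u_j\to u$ pointwise, and $f_j\to f=-Wu$ in $X$. So $u=R_*(0)f$ and $u\in\mathcal N$. Also $u\ne0$, since $1\le C\|f_j\|_X+o(1)$.

By Lemma \ref{resonance}, $(f,u_j)=(u,f_j)=(f,R_*(0)f_j)$. We pair \eqref{uj} with $f$ and use $|(f,R_*g_j)|\lesssim\|f\|_X\|g_j\|_1$. This gives
$$\big(f,(R_*(\zeta_j)-R_*(0))f_j\big)=o(|\zeta_j|).$$
By Lemma \ref{model}(a) and dominated convergence, $(f,R_*'(0)f)=0$. Since $(f,R_*(0)f)$ is real, for $\zeta=e^{i\pi/4}\rho$ and $\rho\to0$ we obtain
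$$\rho^2\|R_*(\zeta)f\|_2^2=\Im(f,R_*(\zeta)f)=o(\rho).$$
Lemma \ref{model}(a) also gives $|R_*(\zeta)f(n)-u(n)|\lesssim\rho\jp{n}$. For fixed $\eps>0$ and $L=\eps/\rho$ it follows that
$$\frac1L\sum_{|n|\le L}|u(n)|^2\le o(1)+C\eps^2 .$$
So $u$ has mean square zero. By Lemma \ref{model}(b) all $a_\alpha(f)$ vanish, and $u\to0$ at $\pm\infty$. As $\hat Au=\lambda_0u$, this forces $u=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lap}
The entries of $R$ extend to $C^1$ functions on $Q\setminus\{0\}$, and $R$ is admissible on both segments.
\end{lemma}

\begin{proof}
\emph{Step 1. Boundary values.} Let $T=W-WRW$. Inside $Q$ the resolvent identity gives
\begin{gather*}
R=R_*-R_*TR_*,\qquad T(I+R_*W)=(I+WR_*)T=W,\\
R'=(I-RW)R_*'(I-WR),\qquad T'=-TR_*'T .
\end{gather*}
By Lemmas \ref{model}(a) and \ref{bound}, $|R'(n,m)|\lesssim|\zeta|^{-2}\jp{n}\jp{m}$. So the entries of $R$ extend continuously to $Q\setminus\{0\}$. By dominated convergence the same is true for $R'$, and the identities remain valid. The same bounds justify the termwise differentiation in Step 3. From Lemma \ref{bound} we also get
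\begin{equation}\label{T}
\|Tg\|_X+\|T^*g\|_X\lesssim\|g\|_\infty+|\zeta|^{-1}\|g\|_{X^*} .
\end{equation}

\emph{Step 2. Fast waves.} We claim that $\|T\psi_\alpha\|_X+\|\psi^\sharp_\alpha T\|_X\lesssim1$ on the segments if $\alpha$ is fast. By Lemma \ref{resonance} and the formula for $\tilde a_\alpha$, we can write $\psi_\alpha(0)=(I+R_*(0)W)z$ with $z\in l^\infty$. Put
$$g=\psi_\alpha(\zeta)-(I+R_*(\zeta)W)z=\psi_\alpha(\zeta)-\psi_\alpha(0)-(R_*(\zeta)-R_*(0))Wz .$$
Lemma \ref{model} gives $\|g\|_\infty\lesssim1$ and $\|g\|_{X^*}\lesssim|\zeta|$. Hence $T\psi_\alpha=Wz+Tg$ is bounded in $X$, by \eqref{T}. For $\psi_\alpha^\sharp$ we take adjoints and use $I+R_*(0)^*W$ and the formula for $a_\alpha$.

\emph{Step 3. Admissibility.} By Lemma \ref{model}(c),
$$(R_*TR_*)(n,m)=\sum_{\alpha,\beta}e^{i(|n|\kappa_\alpha+|m|\kappa_\beta)}\,B_\alpha(n,\cdot)\,T\,\tilde B_\beta(\cdot,m).$$
Fix one term and write its amplitude as $a=BT\tilde B$. Put $\nu_\alpha=|\zeta|$ if $\alpha$ is fast and $\nu_\alpha=1$ otherwise. By \eqref{rows}, \eqref{T} and Step 2,
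$$\|B\|_{X^*}\lesssim1,\qquad\|\zeta B'\|_{X^*}\lesssim\nu_\alpha,\qquad\|BT\|_X\lesssim\nu_\alpha/|\zeta| .$$
The same bounds hold for $\tilde B$ and $T\tilde B$ with $\nu_\beta$. Thus $|a|\lesssim\min(\nu_\alpha,\nu_\beta)/|\zeta|$, and
$$|\zeta a'|=\big|\zeta B'(T\tilde B)+(BT)\zeta\tilde B'-\zeta(BT)R_*'(T\tilde B)\big|\lesssim\nu_\alpha\nu_\beta/|\zeta| .$$
So $R_*TR_*$ is admissible, and therefore $R$ is admissible.
\end{proof}

\subsection{Proof of the upper bound}
Let $I=(\lambda_0-\delta^2,\lambda_0+\delta^2)$. By Lemma \ref{bound}, $|R(n,m)|\lesssim|\Re\lambda-\lambda_0|^{-1/2}$, which is integrable. By Stone's formula and dominated convergence, $\hat A$ is purely absolutely continuous in $I$. For $\chi\in C_c^\infty(I)$ we have
\begin{equation}\label{stone}
\big(e^{it\hat A}\chi(\hat A)\big)(n,m)=\frac1{2\pi i}\int_Ie^{it\lambda}\chi(\lambda)\big[R(n,m)-R(m,n)^*\big]\,d\lambda .
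\end{equation}
The operator $\hat A$ equals $A$ on $\mathcal E^\perp$ and $\lambda_0+1\notin I$ on $\mathcal E$. So the singular spectrum of $A$ in $I$ consists at most of the eigenvalue $\lambda_0$, of finite multiplicity, and $e^{it\hat A}\chi(\hat A)=e^{itA}\chi(A)P_c$.

We split the integral in \eqref{stone} at $\lambda_0$ and put $\lambda=\lambda_0\pm\mu$, so that $\mu=|\zeta|^2$ and $\mu\partial_\mu=\frac12\zeta\partial_\zeta$. By Lemma \ref{lap}, we obtain a bounded number of integrals that are, up to bounded factors and complex conjugation, of the form \eqref{osc1} or \eqref{osc2}. For the index $0$ we take $\kappa=\sqrt\mu$ with coefficient zero. The hypothesis of Lemma \ref{phase} is the definition of the order. Hence
$$\dn{e^{itA}\chi(A)P_c}\lesssim|t|^{-1/d},\qquad|t|\ge1 .$$
Finitely many intervals $I$ cover the spectrum of $A$. This gives the spectral assertions of Theorem \ref{banded} and, by a partition of unity, the upper bound in \eqref{decayd} for $|t|\ge1$. For $|t|\le1$ we use $\dn{e^{itA}P_c}\le1$. \qed

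\section{Sharpness}\label{sharp}

\subsection{Lower bounds}\label{lower}
Since $V$ is compact, the translates of $A$ converge strongly to $A_0$. Since $I-P_c$ has finite rank, $(e^{itA}P_c)(n+L,m+L)\to e^{itA_0}(n,m)$ as $L\to+\infty$. Thus
\begin{equation}\label{compare}
\dn{e^{itA}P_c}\ge\dn{e^{itA_0}} .
\end{equation}
The bounded function $E_1$ has a point $k_0$ with $E_1''(k_0)=0$. Fix a smooth $\chi\ge0$, not identically zero and supported in $[-1,1]$. For $\rho=\eps\jp{t}^{-1/3}$ put
$$f(n)=\int e^{ink}\chi\Big(\frac{k-k_0}\rho\Big)\phi_1(k)\,dk .$$
Then $|f(n)|\lesssim\rho\jp{\rho n}^{-2}$, so $\|f\|_1\lesssim1$. The sequence $e^{itA_0}f$ is given by the same integral with phase $nk+tE_1(k)$. If $|n+tE_1'(k_0)|\le1$, this phase varies by $O(\rho+|t|\rho^3)$ on the support. For small $\eps$ we get $|e^{itA_0}f(n)|\gtrsim\rho$. This proves the lower bound in \eqref{decayd}, and the last assertion of Theorem \ref{banded} when $d=3$.

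Let now $d>3$. By the minimality of $d$ there are $\lambda_0$, fast branches $\alpha,\beta$ and $\theta\in[0,1]$ such that
$$\theta\kappa_\alpha+(1-\theta)\kappa_\beta=c_0+c_1(\lambda-\lambda_0)+O(|\lambda-\lambda_0|^d),\qquad c_1>0 .$$
Choose a finitely supported $v$ that is orthogonal to the Bloch waves of all critical modes, but not to those of $\alpha$ and $\beta$. By \eqref{R0}, $R_0v$ is an outgoing wave, $v^*R_0$ is a dual wave, and $(v,R_0v)$ is holomorphic. We scale $v$ so that $|(v,R_0v)|\le\frac12$, and take $V=vv^*$. Then
$$Z=(A-\lambda)^{-1}-R_0=-\frac{R_0v\,v^*R_0}{1+(v,R_0v)}$$
has bounded entries on $Q$. In particular $A$ has no eigenvalue near $\lambda_0$.

Let $g_\alpha$ be finitely supported, with product $1$ against the Bloch wave of $\alpha$ and $0$ against those of all other modes. Define $g_\beta$ in the same way. For positive integers $x,y$ put $g=g_\alpha(\cdot-\sigma_\alpha x)$ and $f=g_\beta(\cdot+\sigma_\beta y)$. As $x,y\to\infty$ and the real number $\lambda$ tends to $\lambda_0$,
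$$(g,Zf)=e^{i(x\kappa_\alpha+y\kappa_\beta)}(C_0+o(1)),\quad C_0\ne0,\qquad\qquad(g,Z^*f)=o(1).$$
The second relation holds because $v^*R_0$ does not contain the branch $\alpha$ on the side $\sigma_\alpha$.

For large $L$ take $t=-c_1L$ and $\rho=\eps L^{-1/d}$. Let $x$ and $y$ be the integer parts of $\theta L+\rho^{-1/2}$ and $(1-\theta)L+\rho^{-1/2}$. On $|\lambda-\lambda_0|\le\rho$ the phase $t\lambda+x\kappa_\alpha+y\kappa_\beta$ varies by $O(\eps^d+\rho^{1/2})$. Fix $\eps$ small and put $F(\lambda)=e^{it\lambda}\chi((\lambda-\lambda_0)/\rho)$. Stone's formula gives
\begin{equation}\label{low}
\dn{F(A)-F(A_0)}\gtrsim|(g,(F(A)-F(A_0))f)|\gtrsim L^{-1/d}.
\end{equation}
On the other hand, $F(A)=F(A)P_c$. Fourier inversion and \eqref{compare} bound the left side of \eqref{low} by
$$C\int|\hat\chi(s)|\,\dn{e^{i(t+s/\rho)A}P_c}\,ds .$$
Here $\hat\chi$ decays rapidly and $\rho|t|\sim L^{1-1/d}$. If $\dn{e^{isA}P_c}$ were $o(|s|^{-1/d})$, this integral would be $o(L^{-1/d})$, contradicting \eqref{low}. Theorem \ref{banded} is proved. \qed

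\subsection{Proof of Theorem \ref{moment}}
We use a sparse sequence of wells, chosen one at a time as in Pearson's construction \cite{Pearson}. After a reflection and a change of time scale we may assume $b_1<b_2=1$. The band of the right half-line is $[-4,0]$. Its edge $-4$ is interior to the band $[-4b_1^{-2},0]$ of the left half-line.

Our potentials will be supported in $\nn$ and satisfy $-4(b_1^{-2}-1)\le q\le0$. By \eqref{Ab}, the spectrum of $A_b+q$ then lies in $[-4b_1^{-2},0]$. An eigenfunction would have to vanish on the left half-line, and hence everywhere. So there are no eigenvalues.

\emph{Step 1. One well.} Let $H=A_b+q_0$, with $q_0$ supported in $[1,j_0)$, $j_0\ge2$. Fix $\Lambda\ge1$. For large $n$ put $\xi=\Lambda/n$ and $E=-2-2\cosh\xi$. Let $\psi$ be the solution of $H\psi=E\psi$ with $\psi(j)=(-1)^j\xi^{-1}\sinh(\xi j)$ for $j\ge j_0$. As $n\to\infty$, $E$ tends to $-4$. So $|\psi(j)|\le C_H$ for all $j\le j_0$ and large $n$, with $C_H$ independent of $\Lambda$. Define
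$$u(j)=\psi(j)\quad(j\le n),\qquad u(j)=\psi(n)(-e^{-\xi})^{j-n}\quad(j\ge n).$$
A computation at $j=n$ shows that $H_nu=Eu$, where $H_n$ is $H$ with the value $-\eps_n$ added to the potential at $n$, and
$$\eps_n=(1+\coth\Lambda)\sinh\xi\le C\Lambda/n .$$
Let $u^+$ be the restriction of $u$ to $\nn$, and $S=\xi^{-1}\sinh\Lambda$. For large $n$,
$$\|u^+\|_2^2\ge cS^2/\xi,\qquad\|u^+\|_1\le CS/\xi,$$
with absolute constants. For $t\ge1$ put $v(j)=\min(1,(1+j/t)_+)\,u(j)$. Then $\|v-u^+\|_2\le C_Ht^{1/2}$ and $\|(H_n-E)v\|_2\le C_Ht^{-1/2}$. By Duhamel's formula,
$$\|e^{itH_n}u^+-e^{itE}u^+\|_2\le C_Ht^{1/2}.$$
The right side is at most $\frac12\|u^+\|_2$ for $t=c_HS^2/\xi=c_H\xi^{-3}\sinh^2\Lambda$. At this time $|(u^+,e^{itH_n}u^+)|\ge\frac12\|u^+\|_2^2$. Therefore $\dn{e^{itH_n}}\ge c\xi$, and
\begin{equation}\label{well}
t^{1/3}\dn{e^{itH_n}}\ge c_H'(\sinh\Lambda)^{2/3}.
\end{equation}

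\emph{Step 2. Infinitely many wells.} Start from $H^{(0)}=A_b$ and obtain $H^{(i)}$ from $H^{(i-1)}$ by Step 1. First choose $\Lambda$ so that the right side of \eqref{well} is at least $i$. Then choose $n_i$ large along a sequence on which $\omega(n)/n\to0$. In this way the time $t_i$ and the depth $\eps^{(i)}$ of the new well can be made to satisfy
$$t_i\ge i,\quad\eps^{(i)}\le4(b_1^{-2}-1),\quad(1+\omega(n_i))\eps^{(i)}\le2^{-i},\quad\eps^{(i)}\le t_l^{-4/3}\ \text{ for }l<i .$$
Let $q$ be the sum of all the wells. It has the required summability, and the operator norm of $A_b+q-H^{(i)}$ on $l^2$ is at most $t_i^{-4/3}$. Hence $\dn{e^{it_i(A_b+q)}-e^{it_iH^{(i)}}}\le t_i^{-1/3}$, and
$$t_i^{1/3}\dn{e^{it_i(A_b+q)}}\ge i-1 . \qed$$

\section{Open problems}

Condition \eqref{morse} is automatic for Jacobi matrices, but it is a restriction for matrices with more diagonals. We do not know the best exponent, or the right moment condition, when a band function has a degenerate critical point.

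Our constants come in part from compactness arguments. They cannot be locally uniform in $V$ in general, since a small change of the coupling can turn an embedded eigenvalue into a state with a very long lifetime. It would be useful to estimate them in terms of the resonances of $A$. This seems necessary in order to treat graphs with infinitely many half-lines.

\end{document}
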